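\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{An Elementary Count of Rational Points on Cayley's Cubic Surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

{\small
Heath-Brown proved that the number of non-trivial rational points of
height at most $B$ on the surface $\sum_{i=1}^4X_i^{-1}=0$ has order
$B(\log B)^6$. We give a short proof of both bounds, in which the only
analytic tools are the prime number estimates of Chebyshev and Mertens.}

\section{Introduction}

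Let $C\subset\mathbb{P}^3$ be Cayley's four-nodal cubic surface
\[X_2X_3X_4+X_1X_3X_4+X_1X_2X_4+X_1X_2X_3=0.\]
Throughout, $i,j,k,l$ stand for $1,2,3,4$ in some order. Removing the
six lines $X_i=X_j=0$ and the three lines $X_i+X_j=X_k+X_l=0$ from $C$
leaves the open set
\[U:\quad \frac1{X_1}+\frac1{X_2}+\frac1{X_3}+\frac1{X_4}=0,\qquad
X_i\ne0,\quad X_i+X_j\ne0.\]
Call an integer vector primitive if its coordinates have greatest
common divisor $1$, and put
\[N(B)=\#\{\bx\in\Z^4:\ \bx\mbox{ primitive},\ \bx\in U,\
\max|x_i|\le B\}.\]

The minimal resolution of $C$ has Picard rank $7$, so Manin's
conjecture \cite{BM} asserts that $N(B)\sim cB(\log B)^6$.
Heath-Brown \cite{HB} showed that this is the true order of magnitude.
His upper bound depends on the distribution of the divisor function
$d_3$ in arithmetic progressions \cite{d3}, on the large sieve for real
characters \cite{rc}, and on the P\'olya--Vinogradov inequality. A
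recent preprint of Zhao \cite{Zhao} obtains the asymptotic formula, by a
much longer argument which takes the estimates of \cite[\S6]{HB} as an
input. Our purpose is to prove Heath-Brown's theorem without character
sums or exponential sums.

\begin{theorem}
For $B\ge3$ one has
\[B(\log B)^6\ll N(B)\ll B(\log B)^6.\]
\end{theorem}

For the lower bound we follow \cite{HB} in fixing six small variables.
We then work in suitable residue classes, where a union bound deals
with all the remaining coprimality conditions.

The variables used for the upper bound are also those of \cite{HB}.
So is the plan of counting each dyadic box in two different orders, with
the help of a bound for ternary linear equations. Two observations
shorten the work. The six variables just mentioned fall into three
pairs. If the first count is built on the pair whose product is of
\emph{middle} size, it reduces to two linear equations, and no divisor
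problem arises. The second count, built on the largest pair, requires
the average number of roots of a quadratic congruence. Here one can
afford to lose a factor $\log B/\log H$, where $H$ is the length of the
average. With this loss it is enough to treat moduli up to $H$, for
which the problem is trivial.

Zhao \cite[\S2]{Zhao} also orders the three pairs by size, and attaches
to the largest the same modulus that we use in the second count. In
addition he proves a weaker variant of \cite[Lemma 3]{HB} from linear
equations alone. Our Lemmas \ref{mult} and \ref{lin} are known, and we
include their short proofs. All implied constants are absolute. Since
$(3,3,3,-1)\in U$, we may assume that $B$ is large.

\section{The Universal Torsor}

The variables of \cite[\S2]{HB} can be reached quickly by taking
reciprocals. If $\bn\in\Z^4$ is primitive with non-zero coordinates, let
$L>0$ be their least common multiple, and put $x_i=L/n_i$. Then $\bx$
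is the unique primitive vector which is a positive multiple of
$(1/n_1,\ldots,1/n_4)$, so the map $\bn\mapsto\bx$ is an involution. We
have $\bx\in U$ precisely when
\begin{equation}\label{sum}
n_1+n_2+n_3+n_4=0,\qquad n_i\ne0,\qquad n_i+n_j\ne0.
\end{equation}

No prime divides three coordinates of a primitive solution of
(\ref{sum}). Hence the six numbers
\begin{equation}\label{gcd}
d_{ij}=\gcd(n_i,n_j)
\end{equation}
are coprime in pairs, and there are non-zero integers $y_i$ with
\[n_i=y_id_{ij}d_{ik}d_{il}.\]
(Our $d_{ij}$ is the $z_{kl}$ of \cite{HB}.) For the same reason
$L=|n_1n_2n_3n_4|/\Delta$, where $\Delta=\prod_{i<j}d_{ij}$. This proves
the following.

\begin{lemma}\label{torsor}
$N(B)$ is the number of primitive solutions $\bn$ of (\ref{sum}) for
which
\begin{equation}\label{height}
\frac{|n_jn_kn_l|}{\Delta}=|y_jy_ky_l|\,d_{jk}d_{jl}d_{kl}\le B
\end{equation}
for every choice of indices.
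\end{lemma}

Both $d_{12}$ and $d_{34}$ divide $n_1+n_2=-(n_3+n_4)$. Thus
$n_1+n_2=d_{12}d_{34}v$ for a non-zero integer $v$, and
\begin{align}
y_1d_{13}d_{14}+y_2d_{23}d_{24}&=d_{34}v,\label{a}\\
y_3d_{13}d_{23}+y_4d_{14}d_{24}&=-d_{12}v.\label{b}
\end{align}
In each equation the two terms on the left are coprime, by (\ref{gcd}).
It follows that $v$ is coprime to all eight variables on the left.
We also have
\begin{equation}\label{id}
n_2n_3-n_1n_4=(n_1+n_2)(n_1+n_3).
\end{equation}
Since $d_{13}d_{24}$ divides $n_1+n_3$, division by
$d_{12}d_{34}d_{13}d_{24}$ gives
\begin{equation}\label{cong}
y_2y_3d_{23}^2\equiv y_1y_4d_{14}^2\pmod{v}.
\end{equation}

\section{The Lower Bound}

Prescribe positive integers $d_{ij}$ whose product $\Delta\le B^{1/12}$
is square-free and coprime to $6$. Put
\[Q=6\Delta^2,\qquad
K=\left\lfloor\frac{(B\Delta)^{1/3}}{3Q}\right\rfloor,\]
so that $K/Q\gg B^{1/36}$. We consider the vectors with
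\[1\le n_1,n_2,n_3\le KQ,\qquad n_4=-(n_1+n_2+n_3).\]
They all satisfy (\ref{sum}) and $|n_jn_kn_l|\le B\Delta$. Those which
also satisfy (\ref{gcd}) are primitive, and are counted in Lemma
\ref{torsor}.

We first secure (\ref{gcd}) at the primes dividing $Q$. Require that
$\bn\equiv(1,1,-1,-1)\pmod 6$. For each prime $p\mid\Delta$, fix an
ordering $i,j,k,l$ with $p\mid d_{ij}$, and require that
\[p\mid n_i,\qquad p^2\nmid n_i,\qquad p\mid n_j,\qquad p\nmid n_k.\]
Then $p\nmid n_l$ as well. Any three coordinates of $\bn$ may be
assigned freely modulo $p^2$, so these conditions have density
$p^{-2}(1-1/p)^2$. Altogether we have selected
$6^{-3}\phi(\Delta)^2\Delta^{-4}Q^3$ residue classes modulo $Q$, each
containing exactly $K^3$ of our vectors.

In a selected class, (\ref{gcd}) can fail only if some prime $p\nmid Q$
divides two coordinates. Such a prime satisfies $5\le p\le KQ$. For a
given prime and a given pair of coordinates, this happens for at most
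$K(K/p+1)^2$ vectors in the class. Indeed, once a suitable one of
$n_1,n_2,n_3$ is fixed, the other two are determined modulo $p$. Now
\[\sum_{p\ge5}\frac1{p^2}\le\sum_{m\ge2}\frac1{4m(m+1)}=\frac18,\]
so the number of failures in the class is at most
\[6\sum_{5\le p\le KQ}K\Big(\frac Kp+1\Big)^2
\le\frac34K^3+O\big(K^2\log(KQ)+K^2Q\big)\le\frac78K^3.\]
As $(KQ)^3\gg B\Delta$, we have shown the following.

\begin{lemma}\label{fixed}
If $\Delta=\prod d_{ij}\le B^{1/12}$ is square-free and coprime to $6$,
then the given values $d_{ij}$ contribute
$\gg B\phi(\Delta)^2/\Delta^3$ to $N(B)$.
\end{lemma}

To sum over $\Delta$ we use a standard fact, which will be needed again
for the upper bound. It is proved in \S5.

\begin{lemma}\label{mult}
Let $f$ be multiplicative, with $0\le f(p^e)\le6$ for all prime powers,
and put $G(x)=\exp\big(\sum_{p\le x}f(p)/p\big)$. Then for $x\ge2$ we
have
\[\sum_{n\le x}\frac{f(n)}n\asymp G(x)\qquad\mbox{and}\qquad
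\sum_{n\le x}f(n)\ll\frac{x}{\log x}\,G(x),\]
uniformly in $f$.
\end{lemma}

Take $f$ to be supported on the square-free integers coprime to $6$,
with $f(p)=6(1-1/p)^2$ for $p\ge5$. Each prime factor of $\Delta$ may be
assigned to any one of the six $d_{ij}$. Lemmas \ref{fixed} and
\ref{mult} therefore give
\[N(B)\gg B\sum_{\Delta\le B^{1/12}}\frac{f(\Delta)}{\Delta}
\gg B(\log B)^6.\]

\section{The Upper Bound---Two Estimates}

We need one estimate for the linear equations (\ref{a}) and (\ref{b}),
and one for the congruence (\ref{cong}).

\begin{lemma}\label{lin}
Let $\ba\in\Z^3$ be primitive, and consider the primitive vectors
$\bu\in\Z^3$ with $\ba\cdot\bu=0$.
\begin{itemize}
\item[(i)] If $a_3\ne0$, and $\cR\subset\R^2$ is a bounded convex set
containing the origin, then at most $2+2\,{\rm area}(\cR)/|a_3|$ of them
have $(u_1,u_2)\in\cR$.
\item[(ii)] If $H_1,H_2,H_3>0$, then at most
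$2+8H_1H_2H_3/\max_r(|a_r|H_r)$ of them have $|u_r|\le H_r$ for
$r=1,2,3$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{roots}
Let $\rho(q;m)$ be the number of residue classes $t$ modulo $q$ with
$\gcd(t,q)=1$ and $t^2\equiv m\pmod q$. Then
\[\sum_{|y|\le H}\ \sum_{q\le V}\rho(q;ay)\ll
HV\Big(1+\frac{\log V}{\log H}\Big),\]
uniformly for $a\in\Z$, $H\ge2$ and $V\ge1$.
\end{lemma}

Apart from the constants, Lemma \ref{lin}(ii) is due to Heath-Brown
\cite[Lemma 3]{sfn}. Averages related to the one in Lemma \ref{roots}
are estimated by means of quadratic characters in \cite[\S5]{HB}, and
by Elsholtz and Tao \cite{ET}. The logarithmic factor cannot simply be
omitted, since the sum has order $V\log V$ when $a=1$ and $H=2$.

We prove Lemma \ref{lin} here, by the classical argument with lattice
triangles, and leave Lemma \ref{roots} to the next section. If $\bu$ and
$\bu'$ are solutions, then $\bu\times\bu'$ is an integer multiple of the
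primitive vector $\ba$. Hence $a_3$ divides $u_1u_2'-u_2u_1'$. Since
$a_3\ne0$, the points $(u_1,u_2)$ arising from distinct primitive
solutions are non-zero, and lie on distinct rays from the origin.

Take those points in $\cR$ whose argument lies in $[0,\pi)$, and order
them by argument. Two consecutive points form with the origin a triangle
of area at least $|a_3|/2$. These triangles lie in $\cR$ and have
disjoint interiors, so there are at most $1+2\,{\rm area}(\cR)/|a_3|$
such points. The same holds for $[\pi,2\pi)$, and (i) follows. For (ii),
permute the coordinates so that the maximum occurs at $r=3$, and take
$\cR=[-H_1,H_1]\times[-H_2,H_2]$.

\section{The Proofs of Lemmas \ref{mult} and \ref{roots}}

Both parts of Lemma \ref{mult} come from the identity
$\log n=\sum_{p^e\|n}\log p^e$. For $w\ge1$ let $S(w)$ be the set of
positive integers with no prime factor exceeding $w$. Then
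\[F(w):=\sum_{n\in S(w)}\frac{f(n)}n
=\prod_{p\le w}\Big(1+\frac{f(p)}p+\frac{f(p^2)}{p^2}+\cdots\Big)
\asymp G(w).\]
In particular $\sum_{n\le x}f(n)/n\ll G(x)$. Moreover
\[\sum_{n\in S(w)}\frac{f(n)\log n}n\le
6F(w)\sum_{p\le w}\sum_{e\ge1}\frac{\log p^e}{p^e}\le cF(w)\log w\]
for an absolute constant $c\ge1$. If $w=x^{1/(2c)}$, the terms with $n>x$
therefore make up at most half of $F(w)$. Thus
$\sum_{n\le x}f(n)/n\ge F(w)/2\gg G(x)$, because
$\sum_{w<p\le x}1/p\ll1$.

For the second part we argue as in Hall and Tenenbaum
\cite[Theorem 01]{HT}. By the inequality $\log x\le x/n+\log n$ and
Chebyshev's bound,
\[\log x\sum_{n\le x}f(n)\le x\sum_{n\le x}\frac{f(n)}n
+6\sum_{m\le x}f(m)\sum_{p^e\le x/m}\log p^e\ll xG(x).\]
This proves Lemma \ref{mult}.

We turn to Lemma \ref{roots}. For $t$ coprime to $q$, the congruence
$ay\equiv t^2\pmod q$ has at most one solution $y$ modulo $q$. Summing
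over $t$, we get
\begin{equation}\label{trivial}
\sum_{|y|\le H}\rho(q;ay)\le q\Big(\frac{2H}q+1\Big)\le3H
\qquad(q\le H).
\end{equation}
This settles the case $V\le H$.

Suppose that $V>H$. For each $y$ the function $f(q)=\rho(q;ay)$ is
multiplicative, with $f(p)\le2$ and $f(p^e)\le4$. Mertens' estimate
gives $G(V)\ll(\log V/\log H)^2G(H)$. The two parts of Lemma \ref{mult}
now show that
\[\sum_{q\le V}\rho(q;ay)\ll\frac{V}{\log V}\,G(V)
\ll\frac{V\log V}{(\log H)^2}\sum_{q\le H}\frac{\rho(q;ay)}q.\]
By (\ref{trivial}), the last sum totals $O(H\log H)$ as $y$ runs over
$|y|\le H$. Lemma \ref{roots} follows.

\section{Proof of the Upper Bound}

We divide the vectors counted in Lemma \ref{torsor} into boxes
\[Y_i\le|y_i|<2Y_i,\qquad D_{ij}\le d_{ij}<2D_{ij},\]
where $Y_i,D_{ij}\ge1$ are powers of $2$. Let $\cN$ be the number of
vectors in a given non-empty box. Put
\[P_1=D_{12}D_{34},\qquad P_2=D_{13}D_{24},\qquad P_3=D_{14}D_{23},\]
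\[P=P_1P_2P_3,\qquad Y=Y_1Y_2Y_3Y_4.\]
The sizes of $n_i$ and $x_i$ are measured by
\[T_i=Y_iD_{ij}D_{ik}D_{il},\qquad
X_i=\frac{PY}{T_i}=Y_jY_kY_lD_{jk}D_{jl}D_{kl}.\]
We have $T_i\le|n_i|\le16T_i$, and $X_i\le B$ by (\ref{height}). In
particular $Y_i,D_{ij}\le B$. The definitions give
\begin{equation}\label{rel}
X_1X_2X_3X_4=P^2Y^3,\qquad T_iT_j=Y_iY_jP\,\frac{D_{ij}}{D_{kl}}.
\end{equation}
Write $T=\max T_i$, so that $X_{\min}=PY/T$, and set
\[\lambda=\frac{X_{\max}}{X_{\min}}=\frac{T}{T_{\min}},\qquad
\kappa=\frac{P_{\max}P_{\min}}{T},\qquad
\sigma=\frac{\log B}{\log(2Y_{\max})}.\]
Here $\lambda\ge1$ and $\sigma\gg1$. These three numbers, like $\cN$ and
$X_{\min}$, are unchanged when the indices $1,2,3,4$ are permuted.

When we fix some of the variables, we consider only values which extend
to a vector in the box. Since the terms on the left of (\ref{a}) are
coprime, as are those of (\ref{b}), the vectors $\ba$ and $\bu$ in each
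use of Lemma \ref{lin}(ii) will then be primitive.

For the first count, permute the indices so that
\begin{equation}\label{order}
P_3\le P_1\le P_2,\qquad D_{34}\le D_{12}.
\end{equation}
This is possible because $P_1,P_2,P_3$ can be put in any order, after
which the permutation $(13)(24)$ preserves them and exchanges $D_{12}$
with $D_{34}$. Let $M=\max(T_3,T_4)$, so that $|v|\le32M/P_1$.

Fix $y_1,y_2,d_{14},d_{23},d_{34}$, in one of $O(Y_1Y_2P_3D_{34})$ ways.
Apply Lemma \ref{lin}(ii) to (\ref{a}), with
\[\ba=(y_1d_{14},\,y_2d_{23},\,-d_{34}),\qquad\bu=(d_{13},d_{24},v),\]
and with $(H_1,H_2,H_3)=(2D_{13},2D_{24},32M/P_1)$. The products
$|a_r|H_r$ have orders $T_1/D_{12}$, $T_2/D_{12}$ and $M/D_{12}$, the
largest of which is $T/D_{12}$. Hence there are $O(1+P_2M/(D_{34}T))$
choices for $\bu$. For each of them, apply Lemma \ref{lin}(ii) to
(\ref{b}), with
\[\ba=(d_{13}d_{23},\,d_{14}d_{24},\,v),\qquad\bu=(y_3,y_4,d_{12}),\]
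and with $(H_1,H_2,H_3)=(2Y_3,2Y_4,2D_{12})$. Now
$\max|a_r|H_r\ge M/D_{34}$, so there are $O(1+Y_3Y_4P_1/M)$ choices.
Therefore
\begin{align*}
\cN&\ll Y_1Y_2P_3\Big(D_{34}+\frac{P_2M}T\Big)
\Big(1+\frac{Y_3Y_4P_1}M\Big)\\
&=Y_1Y_2P_3D_{34}+\frac{D_{34}}{P_2}\min(X_3,X_4)
+X_{\min}\Big(1+\frac{M}{Y_3Y_4P_1}\Big).
\end{align*}
By (\ref{order}) we have
\[X_3X_4=(Y_1Y_2D_{12})^2Y_3Y_4P_2P_3\ge(Y_1Y_2D_{34})^2P_2P_3
\quad\mbox{and}\quad D_{34}^2\le P_2.\]
Thus each of the first two terms is at most $(X_3X_4P_3/P_2)^{1/2}$.
Also $T_3T_4\le Y_3Y_4P$, by (\ref{rel}) and (\ref{order}), so that
\[\frac{M}{Y_3Y_4P_1}\le\frac{P_2P_3}{\min(T_3,T_4)}\le\lambda\kappa.\]
Under the ordering (\ref{order}) we have therefore proved that
\begin{equation}\label{first}
\cN\ll\Big(\frac{X_3X_4P_3}{P_2}\Big)^{1/2}+X_{\min}(1+\lambda\kappa).
\end{equation}

For the second count, permute the indices instead so that
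\[P_1=P_{\max},\qquad T_2=T,\qquad T_3\ge T_4.\]
(The last two conditions can be arranged by permutations which preserve
the pairing $\{1,2\},\{3,4\}$.) Then $1\le|v|\le V$, where $V=32T_3/P_1$.
Fix $y_1,y_2,y_3,y_4$ and $v$. As $v$ is coprime to
$y_1y_4d_{14}d_{23}$, the congruence (\ref{cong}) shows that
\begin{equation}\label{t}
y_1y_4d_{14}\equiv td_{23}\pmod v
\end{equation}
for one of the classes $t$ counted by $\rho(|v|;y_1y_2y_3y_4)$. By
(\ref{id}), the ratio $\beta=d_{14}/d_{23}$ also satisfies
\[\Big|1-\frac{y_1y_4}{y_2y_3}\beta^2\Big|
=\frac{|n_1+n_2|\,|n_1+n_3|}{|n_2n_3|}\le\eta,
\qquad\mbox{where}\quad\eta=\frac{128P_1|v|}{T_3}.\]

The real $\beta>0$ for which the left side is at most $\eta$ form an
interval $I$. Any two of them have ratio at least $1-\eta$. This is
trivial if $\eta\ge1$, and otherwise the ratio is at least
$\sqrt{(1-\eta)/(1+\eta)}\ge1-\eta$. Let $\cR$ be the intersection of the
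sector $\{(\beta s,s):\beta\in I,\ s\ge0\}$ with the rectangle
$[0,2D_{14}]\times[0,2D_{23}]$. This set is convex and contains the
origin. Its horizontal sections have length at most $2\eta D_{14}$, so
its area is at most $4\eta P_3$. We write (\ref{t}) as $\ba\cdot\bu=0$,
with the primitive vectors $\ba=(y_1y_4,-t,v)$ and
$\bu=(d_{14},d_{23},u_3)$. Lemma \ref{lin}(i) shows that each $t$ gives
$O(1+P_1P_3/T_3)$ pairs $d_{14},d_{23}$.

For each pair, apply Lemma \ref{lin}(ii) to (\ref{a}), with
\[\ba=(y_1d_{14},\,y_2d_{23},\,-v),\qquad\bu=(d_{13},d_{24},d_{34}),\]
and with $(H_1,H_2,H_3)=(2D_{13},2D_{24},2D_{34})$. Since
$|a_2|H_2\ge T/D_{12}$, there are $O(1+P_1P_2/T)$ choices for $\bu$.
Equation (\ref{b}) then determines $d_{12}$, because $v\ne0$.

We sum $\rho(|v|;y_1y_2y_3y_4)$ over $v$ and the $y_i$ by Lemma
\ref{roots}, taking $y$ to be the $y_i$ with the longest range, and
$H=2Y_{\max}$. As $\log V\ll\log B$, the sum is $O(\sigma YV)$. Hence
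\begin{align*}
\cN&\ll\sigma Y\frac{T_3}{P_1}\Big(1+\frac{P_1P_3}{T_3}\Big)
\Big(1+\frac{P_1P_2}T\Big)\\
&=\sigma X_{\min}\Big(1+\frac{T_3}{P_1P_3}\Big)
\Big(1+\frac T{P_1P_2}\Big).
\end{align*}
Both $P_1P_2$ and $P_1P_3$ are at least $\kappa T$, so that
\begin{equation}\label{second}
\cN\ll\sigma X_{\min}(1+\kappa^{-1})^2.
\end{equation}
This bound is symmetric, and so holds for every ordering of the indices.

We return to the ordering (\ref{order}), and use (\ref{first}) if
$\kappa\le\lambda^{-1/3}$ and (\ref{second}) otherwise. Since
\[X_{\min}\lambda^{2/3}=X_{\max}^{2/3}X_{\min}^{1/3}
\le B^{2/3}(X_1X_2X_3X_4)^{1/12},\]
we find in either case that
\begin{equation}\label{box}
\cN\ll\Big(\frac{X_3X_4P_3}{P_2}\Big)^{1/2}
+\sigma B^{2/3}(X_1X_2X_3X_4)^{1/12}.
\end{equation}

By symmetry it suffices to sum (\ref{box}) over the boxes satisfying
(\ref{order}). Such a box is determined by the ten parameters
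\[X_1,X_2,X_3,X_4,\qquad Y_1,Y_2,Y_3,Y_4,\qquad P_2/P_1,\quad P_1/P_3,\]
each of which is a power of $2$ in $[1,B^2]$. Indeed the first identity
in (\ref{rel}) determines $P$, and hence $P_1,P_2,P_3$ and the $T_i$.
The second then determines the ratios $D_{ij}/D_{kl}$, and hence the
$D_{ij}$.

The first term in (\ref{box}) gives geometric series in the four
parameters $X_3$, $X_4$, $P_2/P_1$ and $P_1/P_3$, with total $O(B)$. Each
of the other six parameters takes $O(\log B)$ values, so this term
contributes $O(B(\log B)^6)$.

In the second term, the sum of $B^{2/3}(X_1X_2X_3X_4)^{1/12}$ over the
$X_i$ is $O(B)$, and the two ratios take $O((\log B)^2)$ values. There
are $O(m^3)$ choices of $Y_1,\ldots,Y_4$ with $2Y_{\max}=2^m$, whence
\[\sum_{Y_1,\ldots,Y_4}\sigma\ll\sum_{1\le m\ll\log B}m^3\,
\frac{\log B}m\ll(\log B)^4.\]
Thus the second term also contributes $O(B(\log B)^6)$, and the theorem
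is proved.

\end{document}
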